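\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\AfGr}{\mathcal{G}r}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\diag}{diag}
\newcommand{\SD}{\Gamma_{\mathrm{SD}}}
\newcommand{\FlT}{\Gamma_{\mathrm{T}}}
\newcommand{\PC}{\Psi_{\mathrm{PC}}}
\newcommand{\AGr}{\Phi_{\mathrm{Gr}}}
\newcommand{\AFl}{\Phi_{\mathrm{Fl}}}

\begin{document}

\title{Peterson comparison through inversion sequences}
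\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum Littlewood-Richardson coefficient of the Grassmannian can be turned into one of the complete flag variety either by the Peterson comparison formula or by way of $k$-Schur functions. Chen, Mili\'cevi\'c, and Morse proved that the two procedures agree up to strange duality and the flag transpose. We give a short proof of their theorem. Adding rim hooks and cycling a bit string are both shifts of one periodic sequence, and this shows that the two resulting permutations have the same inversion sequence.
\end{abstract}

\maketitle

\section{Introduction}

The structure constants of the small quantum cohomology ring of a flag variety count rational curves meeting three Schubert varieties. Quantum Schubert calculus seeks to describe these numbers combinatorially, and one of its basic tools is the transfer of structure constants from one space to another. This paper concerns two such transfers from the Grassmannian $\Gr_{m,n}$ to the complete flag variety $\Fl_n$.

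\subsection{Two comparisons of quantum cohomology rings}

Pullback along $\Fl_n\to\Gr_{m,n}$ does not respect quantum products. Even so, each structure constant of $\QH^*(\Gr_{m,n})$ occurs in $\QH^*(\Fl_n)$. The comparison formula of Peterson \cite{Pet}, proved by Woodward \cite{W}, locates one occurrence. A second is found through the affine Grassmannian $\AfGr_n$. Lapointe and Morse \cite{LM2} realize the constant in a product of $k$-Schur functions, which represent Schubert classes in $\HH_*(\AfGr_n)$ \cite{Lam}, and the Peterson isomorphism \cite{Pet,LS1,LS2} carries it on to $\QH^*(\Fl_n)$. Chen, Mili\'cevi\'c, and Morse \cite{CMM} determined how these two occurrences are related.

\subsection{Statement of the Main Theorem}

The theorem involves five correspondences, all defined in Section~\ref{sec:background}. They are strange duality $\SD$, Peterson comparison $\PC$, the flag transpose $\FlT$, and the two affine correspondences $\AGr$ and $\AFl$. Each one replaces the indices of a coefficient by those of another coefficient with the same value. The substance of the theorem is that two composites produce the same \emph{indices}.

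\begin{mainthm}[\cite{CMM}]
Let $m,r\geq1$ and $n=m+r$. The diagram
\begin{center}
\begin{tikzcd}
\QH^*(\Gr_{m,n}) \arrow[r,"\SD"] \arrow[d,"\AGr"'] & \QH^*(\Gr_{m,n}) \arrow[r,"\PC"] & \QH^*(\Fl_n) \arrow[d,"\FlT"] \\
\HH_*(\AfGr_n) \arrow[rr,"\AFl"] & & \QH^*(\Fl_n)
\end{tikzcd}
\end{center}
commutes on Littlewood-Richardson coefficients: if $\lambda,\mu,\nu\subseteq(r^m)$ and $d\geq0$ satisfy $|\lambda|+|\mu|=|\nu|+nd$, then
\[
\FlT\circ\PC\circ\SD\bigl(c_{\lambda,\mu}^{\nu,d}\bigr)=\AFl\circ\AGr\bigl(c_{\lambda,\mu}^{\nu,d}\bigr).
\]
More precisely, for $d\leq\diag_0(\nu^\vee)$ both routes are defined, and they give the same three permutations and the same degree. For $d>\diag_0(\nu^\vee)$ both routes carry the value $0$.
\end{mainthm}

The last case is not separated out in \cite{CMM}. We shall see that the formulas for $\PC$ and $\AFl$ assign no indices there, so that the equality is to be read as $0=0$.

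\subsection{Discussion of the proof and related work}

The only index requiring work is the third permutation $w$. Put $t=\diag_0(\nu^\vee)-d$, let $R_j$ be the rectangle $(j^{n-j})$, and let $\nu\oplus d$ be the result of adding $d$ rim hooks to $\nu$. We show that along either route the inversion sequence of $w$ is
\begin{equation}\label{eq:key}
\Inv(w)=R_{r-t}'+R_{r+t}'-(\nu\oplus d)',
\end{equation}
where a prime denotes the vector of column heights. Since a permutation is determined by its inversion sequence, the routes agree.

The proof in \cite[\S5]{CMM} finds closed formulas for the rows of $\nu\oplus d$ and of the cycled shape, cuts each shape in two, matches the pieces, and multiplies two Grassmann permutations block by block. Formula \eqref{eq:key} makes these steps unnecessary. The agreement of the indices is proved in Proposition~\ref{prop:lower} and Section~\ref{sec:proof}, from the definitions alone. The maps $\PC$ and $\AFl$ were formulated in \cite{CMM}, so we also prove afresh that they preserve values (Propositions~\ref{prop:PC} and~\ref{prop:Fl}). The published theorems quoted below serve only to show that the individual arrows preserve values, and no result of \cite{CMM} is assumed.

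Several ingredients are borrowed. Periodic boundary paths are the cylindric shapes of Postnikov \cite{P}, and viewing rim hooks as shifts is the idea of the abacus \cite{JK}. Inversion sequences were used to describe the Peterson isomorphism in \cite[\S7]{BMPS}. They also appear in \cite[\S4]{CMM}, where an additivity statement close to Proposition~\ref{prop:lower} is used to justify $\AFl$. The block form \eqref{eq:blocks} is in \cite[\S5.3]{CMM}, and the explicit Peterson lift goes back to Leung and Li \cite{LL}. Our contribution is the direct computation of \eqref{eq:key} for the route through strange duality, and the use of this formula as the meeting point of the two routes.

Strange duality has other links to Peterson's theory. At $q=1$, Lam and Shimozono \cite[\S11]{LS1} factor the Lapointe-Morse map through it and the parabolic Peterson isomorphism. Cookmeyer and Mili\'cevi\'c \cite{CM} obtain a similar factorization of Postnikov's nilTemperley-Lieb model, and Chung-Halpern and Rietsch \cite[\S7]{CR} realize strange duality on the Peterson variety. These results concern the ring $\QH^*(\Gr_{m,n})$ rather than indices in $\Fl_n$, and we do not use them.

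\section{Background on quantum and affine Schubert calculus}\label{sec:background}

This section defines the five correspondences, in the conventions of \cite{CMM}. Fix $m,r\geq 1$, and put $n=m+r$, $k=n-1$, and $[n]=\{1,\dots,n\}$. Partitions are drawn in French notation. The column heights of a partition $\eta$ with $\eta_1\leq k$ form a vector $\eta'\in\ZZ^n$, padded with zeros. If $\cup$ denotes the union of parts, then $(\alpha\cup\beta)'=\alpha'+\beta'$. For $0\leq j\leq n$ let $R_j=(j^{n-j})$, so that $R_j'=((n-j)^j,0^{n-j})$ and $R_0=R_n=\emptyset$.

\subsection{The Grassmannian and strange duality}

The Schubert classes of $\Gr_{m,n}$ are indexed by partitions $\lambda\subseteq R_r$, and we write $\sigma_\lambda*\sigma_\mu=\sum c_{\lambda,\mu}^{\nu,d}q^d\sigma_\nu$. Coefficients of negative degree are zero.

The \emph{bit string} of $\lambda$ records its boundary from the northwest to the southeast corner of $R_r$, with $0$ for a vertical step and $1$ for a horizontal step. The $j$th one is in position $m+j-\lambda'_j$. The \emph{complement} $\lambda^\vee=(r-\lambda_m,\dots,r-\lambda_1)$ has the reversed string. Moving the first $a$ bits of the string to its end gives the string of a partition $\phi^a(\lambda)$.

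Let $\diag_0(\lambda)$ be the number of cells on the main diagonal of $\lambda$. For any partition $\eta$ with $\eta_1\leq r$, write $\eta^\vee$ for the complement of $\eta\cap R_r$. Then $\diag_0(\eta^\vee)$ counts the cells of $R_r$ that lie outside $\eta$ and on the diagonal through the northeast corner. That diagonal meets column $j$ in row $m+j-r$, so
\begin{equation}\label{eq:diag}
\diag_0(\eta^\vee)=\#\{j\in[r] : m+j-\eta'_j>r\}.
\end{equation}

\begin{theorem}[{\cite[Corollary 6.8]{P}}]\label{thm:SD}
For $\lambda,\mu,\nu\subseteq R_r$ and $d\geq0$, the correspondence
\[
\SD:\ c_{\lambda,\mu}^{\nu,d}\longmapsto c_{\lambda^\vee,\mu^\vee}^{\rho^\vee,t},
\qquad \rho=\phi^r(\nu),\quad t=\diag_0(\nu^\vee)-d,
\]
preserves values.
\end{theorem}

The third shape may also be written as $\phi^m(\nu^\vee)$, because complementation reverses strings.

\subsection{The flag variety, Peterson comparison, and the transpose}

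For $u,v\in S_n$, write $\sigma_u*\sigma_v=\sum c_{u,v}^{w,\dd}\,\mathbf q^{\dd}\sigma_w$ in $\QH^*(\Fl_n)$, where $\dd\in\ZZ_{\geq0}^k$. Permutations are given in one-line notation, with $w_0=[n\cdots1]$ and $w_0^P=[m\cdots1\mid n\cdots m+1]$. The Grassmann permutation $w_\lambda$ lists the positions of the zeros in the string of $\lambda$ and then those of the ones, each in increasing order. Reversing the string gives
\begin{equation}\label{eq:dual}
w_{\lambda^\vee}=w_0w_\lambda w_0^P.
\end{equation}

For $0\leq t\leq\min\{m,r\}$, let $\dd(j,t)\in\ZZ^k$ have $i$th entry $\max\{t-|i-j|,0\}$, and let
\[
w_0^{P'_t}=[m-t\cdots1\mid m\cdots m-t+1\mid m+t\cdots m+1\mid n\cdots m+t+1].
\]
Here and below, blocks may be empty. For $t$ in this range, \emph{Peterson comparison} is
\[
\PC:\ c_{\lambda,\mu}^{\nu,t}\longmapsto c_{w_\lambda,w_\mu}^{w_\nu w_0^Pw_0^{P'_t},\ \dd(m,t)}.
\]

The \emph{flag transpose} $\FlT$ conjugates all three permutations by $w_0$ and reverses the degree vector. It preserves values, being induced by the automorphism of $\Fl_n$ that sends a flag to its dual. Note that it exchanges $\dd(m,t)$ and $\dd(r,t)$.

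\subsection{The affine correspondences}

The $k$-Schur functions $s_\eta^{(k)}$ of \cite{LM1}, indexed by partitions with $\eta_1\leq k$, form a basis of $\Lambda_n=\ZZ[h_1,\dots,h_k]\cong\HH_*(\AfGr_n)$. Write $s_\lambda^{(k)}s_\mu^{(k)}=\sum C_{\lambda,\mu}^{\eta,(k)}s_\eta^{(k)}$.

An \emph{$n$-rim hook} is a connected skew shape with $n$ cells and no $2\times2$ square, and its \emph{head} is its southeasternmost cell. The partition $\nu\oplus d$ is obtained from $\nu\subseteq R_r$ by successively adding $d$ such hooks, each with its head in column $r$.

\begin{theorem}[{\cite[Theorem 18]{LM2}}]\label{thm:LM}
For $\lambda,\mu,\nu\subseteq R_r$ and $d\geq0$ with $|\lambda|+|\mu|=|\nu|+nd$, the correspondence $\AGr: c_{\lambda,\mu}^{\nu,d}\mapsto C_{\lambda,\mu}^{\nu\oplus d,(k)}$ preserves values.
\end{theorem}

For $\alpha\subseteq R_j$, put $\varphi_j(\alpha)=w_0w_{\alpha^\vee}w_0$, where strings, complements, and Grassmann permutations are now taken relative to $R_j$. By \eqref{eq:dual}, this permutation lists the positions of the ones in the string of $\alpha$ and then those of the zeros. Thus it is increasing on $[j]$ and on $[n]\setminus[j]$, and
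\begin{equation}\label{eq:phi}
\varphi_j(\alpha)(i)=n-j+i-\alpha'_i\qquad(1\leq i\leq j).
\end{equation}
For $j=0$ and $j=n$ it is the identity.

Given $\eta=\nu\oplus d$, let $\tau=\diag_0(\eta^\vee)$. Let $\eta^1$ consist of the bottom $m-\tau$ rows of $\eta$, and $\eta^2$ of the remaining rows. The last correspondence is
\[
\AFl:\ C_{\lambda,\mu}^{\eta,(k)}\longmapsto c_{\varphi_r(\lambda),\varphi_r(\mu)}^{\varphi_{r-\tau}(\eta^2)\varphi_{r+\tau}(\eta^1),\ \dd(r,\tau)}.
\]
It is defined when $\eta^1\subseteq R_{r+\tau}$ and $\eta^2\subseteq R_{r-\tau}$.

\subsection{Illustrating the Main Theorem}

\begin{example}\label{ex:run}
Take $m=3$, $r=4$, $\nu=(3,1,0)$, and $d=1$. We follow the third index and the degree.

The string of $\nu$ is $0101101$, so $\rho$ has string $1010101$ and $\rho=\rho^\vee=(3,2,1)$. Also $t=2-1=1$. Then $\PC$ gives $[4627135]$ in degree $\dd(3,1)$, and $\FlT$ turns this into $[3571624]$ in degree $\dd(4,1)$.

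On the other route, $\eta=(4,4,2,1)$ and $\tau=1$, so $\eta^1=(4,4)$ and $\eta^2=(2,1)$. We obtain
\[
\varphi_3(\eta^2)\varphi_5(\eta^1)=[3571246]\,[1234756]=[3571624],
\]
again in degree $\dd(4,1)$.
\end{example}

\section{The Peterson lift for the Grassmannian}

We recall the comparison formula for $\Gr_{m,n}$. Associate to $\dd\in\ZZ^k$ the coroot lattice element $\gamma\in\ZZ^n$ with $\gamma_i=d_i-d_{i-1}$, where $d_0=d_n=0$.

\begin{theorem}[{\cite{W}, in the form of \cite[Theorem 10.15]{LS1}}]\label{thm:W}
For each $t\geq0$ there is a unique $\dd$ such that $d_m=t$ and $\gamma_i-\gamma_j\in\{0,-1\}$ whenever $i<j\leq m$ or $m<i<j$. Let $w_0^{P'}$ be the longest element of the group generated by the transpositions $(i,i+1)$ with $i\neq m$ and $\gamma_i=\gamma_{i+1}$. Then
$c_{\lambda,\mu}^{\nu,t}=c_{w_\lambda,w_\mu}^{w_\nu w_0^Pw_0^{P'},\,\dd}$.
\end{theorem}

\begin{proposition}\label{prop:PC}
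The map $\PC$ is the correspondence of Theorem~\ref{thm:W}. In particular, it preserves values.
\end{proposition}

\begin{proof}
The vector $\dd(m,t)$ has $m$th entry $t$ and gives $\gamma=(0^{m-t},1^t,(-1)^t,0^{r-t})$. This satisfies the stated condition, and $w_0^{P'}$ reverses each of these four blocks.
\end{proof}

\section{The affine comparison and inversion sequences}

The \emph{inversion sequence}, or Lehmer code, of $w\in S_n$ is the vector $\Inv(w)\in\ZZ^n$ with
\begin{equation}\label{eq:inv}
\Inv_i(w)=\#\{j>i:w(j)<w(i)\}=w(i)-1-\#\{j<i:w(j)<w(i)\}.
\end{equation}
It determines $w$. From \eqref{eq:phi} and \eqref{eq:inv},
\begin{equation}\label{eq:invphi}
\Inv(\varphi_j(\alpha))=R_j'-\alpha'\qquad(\alpha\subseteq R_j).
\end{equation}

\subsection{The third permutation of $\AFl$}

\begin{proposition}\label{prop:lower}
Let $\eta=\nu\oplus d$ and $\tau=\diag_0(\eta^\vee)$. Then $\AFl$ is defined if and only if $\eta'_1\leq2m$, and in that case
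\[
\Inv\bigl(\varphi_{r-\tau}(\eta^2)\varphi_{r+\tau}(\eta^1)\bigr)=R'_{r-\tau}+R'_{r+\tau}-\eta'.
\]
\end{proposition}

\begin{proof}
Put $a=r-\tau$. The boundary of $\eta$ passes through the point $(a,m-\tau)$, by the definition of $\tau$. That is, the first $a$ columns of $\eta$ have height at least $m-\tau$, and the others have height at most $m-\tau$. So $\eta^1\subseteq R_{r+\tau}$ and $\eta^2$ has at most $a$ columns. As $R_a$ has $m+\tau$ rows, $\eta^2\subseteq R_a$ exactly when $\eta_1'\leq 2m$.

Assume this, and let $w^1=\varphi_{r+\tau}(\eta^1)$ and $w^2=\varphi_a(\eta^2)$. The first $a$ columns of $\eta^1$ have full height, so $w^1$ fixes $1,\dots,a$ by \eqref{eq:phi}. Also $w^2$ is increasing on $a+1,\dots,n$. Hence the first $a$ entries of $w^2w^1$ are those of $w^2$, and its other entries are in the same relative order as those of $w^1$. Since $\Inv_i(w^1)=0$ for $i\leq a$ and $\Inv_i(w^2)=0$ for $i>a$, we get $\Inv(w^2w^1)=\Inv(w^2)+\Inv(w^1)$. Now apply \eqref{eq:invphi} and $(\eta^1)'+(\eta^2)'=\eta'$.
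\end{proof}

\subsection{Compatibility with the Peterson isomorphism}

This subsection shows that $\AFl$ preserves values. It plays no part in matching the indices.

Let $s_{R_i}$ be the Schur function of $R_i$, so that $s_{R_0}=s_{R_n}=1$. We use the rectangle property $s^{(k)}_{\alpha\cup R_i}=s_{R_i}s^{(k)}_\alpha$ of \cite{LM1}. Write $\alpha^\downarrow$ for the result of deleting from the parts of $\alpha$ as many of the rectangles $R_1,\dots,R_k$ as possible. For $w\in S_n$, define a partition $\tilde\lambda_w$ by $(\tilde\lambda_w)'_i=\Inv_i(w_0w)+\binom{n-i}2$.

\begin{theorem}[{\cite{LS2}, with indices as in \cite[\S7]{BMPS}}]\label{thm:LS}
There is an injective ring homomorphism $\Theta:\QH^*(\Fl_n)\to\Lambda_n[s_{R_1}^{-1},\dots,s_{R_k}^{-1}]$ with
\[
\Theta(q_i)=\frac{s_{R_{i-1}}s_{R_{i+1}}}{s_{R_i}^2},\qquad
\Theta(\sigma_w)=\frac{s^{(k)}_{\tilde\lambda_w^\downarrow}}{\prod_{i:\,w(i)>w(i+1)}s_{R_i}}.
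\]
\end{theorem}

\begin{proposition}\label{prop:Fl}
The map $\AFl$ preserves values wherever it is defined.
\end{proposition}

\begin{proof}
For any $w$ we have $\Inv_i(w_0w)=n-i-\Inv_i(w)$, and therefore
\[
(\tilde\lambda_w)'=R_1'+\dots+R_k'-\Inv(w).
\]
So $\tilde\lambda_w$ has $n-i+\Inv_{i+1}(w)-\Inv_i(w)$ parts equal to $i$. This number is less than $n-i$ if $w(i)>w(i+1)$, and lies in $[n-i,2(n-i))$ otherwise. Thus $R_i$ is deleted once for each non-descent $i$ and never for a descent. It follows that $\Theta(\sigma_w)=s^{(k)}_{\tilde\lambda_w}/S$, where $S=s_{R_1}\cdots s_{R_k}$. In particular, if $\Inv(w)=R_a'+R_b'-\alpha'$ for a partition $\alpha$ with $\alpha_1\leq k$, then
\begin{equation}\label{eq:theta}
\tilde\lambda_w\cup R_a\cup R_b=\alpha\cup R_1\cup\dots\cup R_k
\qquad\text{and}\qquad
\Theta(\sigma_w)=\frac{s^{(k)}_\alpha}{s_{R_a}s_{R_b}}.
\end{equation}

Now let $u,v,w$ be the permutations produced by $\AFl$. The exponent of $s_{R_i}$ in $\Theta(\mathbf q^{\dd})$ is $d_{i-1}-2d_i+d_{i+1}$, so $\Theta(\mathbf q^{\dd(r,\tau)})=s_{R_{r-\tau}}s_{R_{r+\tau}}/s_{R_r}^2$. Applying \eqref{eq:theta} to \eqref{eq:invphi} and to Proposition~\ref{prop:lower} gives
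\[
s_{R_r}^2\,\Theta(\sigma_u*\sigma_v)=s^{(k)}_\lambda s^{(k)}_\mu,\qquad
s_{R_r}^2\,\Theta\bigl(\mathbf q^{\dd(r,\tau)}\sigma_w\bigr)=s^{(k)}_\eta.
\]
Expand both sides of the first equation and multiply by a large power $S^N$. By the rectangle property, each basis element on either side becomes a single $k$-Schur function. Different basis elements on the same side give different functions, since $\Theta$ is injective. The coefficient of $S^Ns^{(k)}_\eta$ is then $c_{u,v}^{w,\dd(r,\tau)}$ on the left and $C_{\lambda,\mu}^{\eta,(k)}$ on the right.
\end{proof}

\begin{remark}
By \eqref{eq:theta}, the map $w\mapsto\tilde\lambda_w^\downarrow$ sends $u,v,w$ back to $\lambda^\downarrow,\mu^\downarrow,\eta^\downarrow$. So $\AFl$ inverts the Lam-Shimozono correspondence, up to deletion of rectangles.
\end{remark}

\section{Proof of the Main Theorem}\label{sec:proof}

Fix $\nu\subseteq R_r$ and $d\geq0$, and put
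\[
\eta=\nu\oplus d,\qquad\rho=\phi^r(\nu),\qquad\delta=\diag_0(\nu^\vee),\qquad t=\delta-d.
\]

\subsection{Rim hooks and cycling as shifts}

Repeat the bit string of $\nu$ with period $n$, and enumerate the positions of its ones as $\dots<p_0<p_1<\cdots$. Thus $p_j=m+j-\nu'_j$ for $j\in[r]$, and $p_{j+r}=p_j+n$ for all $j$. Adding a rim hook shifts the indices of this sequence, and cycling shifts its values. We make both shifts at once by setting
\[
x_j=p_{j-d}+m\qquad(j\in\ZZ).
\]

\begin{lemma}\label{lem:shift}
\begin{enumerate}
\item[(a)] $\eta'_j=2m+j-x_j$ for $j\in[r]$.
\item[(b)] $x_j>n$ if and only if $j>r-t$, and $x_j>0$ if and only if $j>-t$.
\item[(c)] The ones in the string of $\rho$ are in positions $x_{1-t}<\dots<x_{r-t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We show $(\nu\oplus d)'_j=m+j-p_{j-d}$ by induction on $d$, the case $d=0$ being the definition of $p_j$. If this holds for $\eta=\nu\oplus d$, then $\eta'_1-\eta'_r\leq m$, because $p_{r-d}<p_{1-d}+n$. The next hook starts in row $\eta'_r+1$ of column $r$, and the numbers of rows and columns it meets add up to $n+1$. If it missed column $1$, it would meet at most $\eta'_1-\eta'_r\leq m$ rows and fewer than $r$ columns, which is too few. So it meets $r$ columns and $m+1$ rows. Adjacent columns of a rim hook share exactly one row, so the new column heights are
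\[
(\eta'_r+m+1,\ \eta'_1+1,\ \dots,\ \eta'_{r-1}+1).
\]
This sequence is weakly decreasing, so the hook exists. Its $j$th entry is $m+j-p_{j-d-1}$, where for $j=1$ we use $p_{r-d}=p_{-d}+n$.

(b) By \eqref{eq:diag}, exactly $\delta$ of $p_1,\dots,p_r$ exceed $r$. As $p_0\leq0$ and $p_{r+1}>n$, an integer $j$ has $p_j>r$ if and only if $j>r-\delta$. This gives the first claim, and the second follows from $x_{j+r}=x_j+n$.

(c) Cycling changes each position by $-r\equiv m\pmod n$. So the ones of $\rho$ are at those $x_j$ that lie in $[n]$, and these are listed by (b).
\end{proof}

\subsection{Proof of the Main Theorem}

Parts (a) and (b) of Lemma~\ref{lem:shift}, together with \eqref{eq:diag}, give
\begin{equation}\label{eq:tau}
\tau=\#\{j\in[r]:x_j>n\}=\max\{t,0\},\qquad\quad
\eta'_1\leq2m\iff x_1>0\iff t\geq0.
\end{equation}

Suppose first that $t<0$. Then $\SD$ produces a coefficient of negative degree, so $c_{\lambda,\mu}^{\nu,d}=0=C_{\lambda,\mu}^{\eta,(k)}$ by Theorems~\ref{thm:SD} and~\ref{thm:LM}. The map $\PC$ assigns no indices in negative degree, and by \eqref{eq:tau} and Proposition~\ref{prop:lower} neither does $\AFl$. Both routes carry the value $0$.

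Now let $t\geq0$. Then $\tau=t\leq\delta\leq\min\{m,r\}$, and both routes are defined. Every arrow preserves values, by Section~\ref{sec:background} and Propositions~\ref{prop:PC} and~\ref{prop:Fl}. The route through $\SD$ ends in degree $\dd(r,t)$, with first two permutations $w_0w_{\lambda^\vee}w_0=\varphi_r(\lambda)$ and $w_0w_{\mu^\vee}w_0=\varphi_r(\mu)$. These agree with $\AFl$. By \eqref{eq:dual}, its third permutation is
\[
w=w_0\bigl(w_{\rho^\vee}w_0^Pw_0^{P'_t}\bigr)w_0=w_\rho\,w_0^{P'_t}w_0.
\]
Lemma~\ref{lem:shift}(c) says that $w_\rho=[z_1\cdots z_m\mid x_{1-t}\cdots x_{r-t}]$ for some $z_1<\dots<z_m$. Right multiplication by $w_0^{P'_t}w_0$ cuts this word into blocks of lengths $m-t,t,t,r-t$ and lists the blocks in the opposite order:
\begin{equation}\label{eq:blocks}
w=[\,x_1\cdots x_{r-t}\mid x_{1-t}\cdots x_0\mid z_{m-t+1}\cdots z_m\mid z_1\cdots z_{m-t}\,].
\end{equation}
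Each block is increasing, the first block lies above the second, and the third lies above the fourth. In a position $j$ of the second block the entry is $x_{j-r}=x_j-n$, and exactly $j-(r-t)-1$ smaller entries precede it. So \eqref{eq:inv} and Lemma~\ref{lem:shift}(a) give
\[
\Inv_j(w)=
\begin{cases}
x_j-j=2m-\eta'_j & \text{if } j\leq r-t,\\
(x_j-n)-(j-r+t)=m-t-\eta'_j & \text{if } r-t<j\leq r,\\
m-t & \text{if } r<j\leq r+t,\\
0 & \text{if } j>r+t.
\end{cases}
\]
Since $R'_{r-t}+R'_{r+t}=\bigl((2m)^{r-t},(m-t)^{2t},0^{m-t}\bigr)$ and $\eta'_j=0$ for $j>r$, this is formula \eqref{eq:key}. By Proposition~\ref{prop:lower}, the third permutation of $\AFl$ has the same inversion sequence. Hence
\[
w=\varphi_{r-t}(\eta^2)\varphi_{r+t}(\eta^1),
\]
and the two routes agree in every index. \qed

\begin{example}
In Example~\ref{ex:run} we have $(x_0,\dots,x_4)=(1,3,5,7,8)$, which gives both $\eta'=(4,3,2,2,0,0,0)$ and the positions $1,3,5,7$ of the ones of $\rho$. Formula \eqref{eq:blocks} reads $w=[357\mid1\mid6\mid24]$, and
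\[
\Inv(w)=(2,3,4,0,2,0,0)=(6,6,6,2,2,0,0)-(4,3,2,2,0,0,0)=R_3'+R_5'-\eta'.
\]
\end{example}

\begin{thebibliography}{BMPS}

\bibitem[BMPS]{BMPS} J. Blasiak, J. Morse, A. Pun, and D. Summers, \emph{$k$-Schur expansions of Catalan functions}, Adv. Math. 371 (2020); arXiv:1811.02490.

\bibitem[CMM]{CMM} L. Chen, E. Mili\'cevi\'c, and J. Morse, \emph{An affine approach to Peterson comparison}, Algebr. Represent. Theory 25, 1493--1525; arXiv:2008.13765.

\bibitem[CR]{CR} I. Chung-Halpern and K. Rietsch, \emph{Grassmannian quantum cohomology in the infinite limit and total positivity}, arXiv:2606.16983.

\bibitem[CM]{CM} T. Cookmeyer and E. Mili\'cevi\'c, \emph{Applying parabolic Peterson: affine algebras and the quantum cohomology of the Grassmannian}, J. Comb. 10 (2019), 129--162.

\bibitem[JK]{JK} G. James and A. Kerber, \emph{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.

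\bibitem[Lam]{Lam} T. Lam, \emph{Schubert polynomials for the affine Grassmannian}, J. Amer. Math. Soc. 21 (2008), 259--281.

\bibitem[LS1]{LS1} T. Lam and M. Shimozono, \emph{Quantum cohomology of $G/P$ and homology of affine Grassmannian}, Acta Math. 204 (2010), 49--90.

\bibitem[LS2]{LS2} T. Lam and M. Shimozono, \emph{From quantum Schubert polynomials to $k$-Schur functions via the Toda lattice}, Math. Res. Lett. 19 (2012), 81--93.

\bibitem[LM1]{LM1} L. Lapointe and J. Morse, \emph{A $k$-tableau characterization of $k$-Schur functions}, Adv. Math. 213 (2007), 183--204.

\bibitem[LM2]{LM2} L. Lapointe and J. Morse, \emph{Quantum cohomology and the $k$-Schur basis}, Trans. Amer. Math. Soc. 360 (2008), 2021--2040.

\bibitem[LL]{LL} N. C. Leung and C. Li, \emph{Classical aspects of quantum cohomology of generalized flag varieties}, Int. Math. Res. Not. (2012); arXiv:1107.4744.

\bibitem[Pet]{Pet} D. Peterson, \emph{Quantum cohomology of $G/P$}, lectures at MIT, 1997.

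\bibitem[Pos]{P} A. Postnikov, \emph{Affine approach to quantum Schubert calculus}, Duke Math. J. 128 (2005), 473--509.

\bibitem[Woo]{W} C. Woodward, \emph{On D. Peterson's comparison formula for Gromov-Witten invariants of $G/P$}, Proc. Amer. Math. Soc. 133 (2005), 1601--1609.

\end{thebibliography}

\end{document}
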